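\documentclass[preprint,aps,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Mining Energy from a Black Hole by a Vacuum Bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmic strings can shorten the life of a black hole of mass $M$ from
$M^3$ to $M^2$ Planck times, and this has been regarded as the limit of
black hole mining. We show that equipment obeying the null energy
condition can do better. The black hole is enclosed in a bubble of
negative vacuum energy, whose actively controlled wall satisfies the
dominant energy condition. An exact solution of the Einstein equations
describes the inflation of the bubble. The horizon area grows only by
the factor $2^{2/3}$, while the Hawking luminosity rises to a
mass-independent fraction of $c^5/G$. The black hole and the bubble are
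both gone after a time of order $M^{4/3}$, with a net energy gain $M$.
By the generalized second law, the exponent $4/3$ cannot be lowered if
the entropy is to leave as ordinary radiation. For a solar mass the
process takes about $2\times10^6$ years, against $10^{29}$ years for
optimally chosen strings. The device requires a metastable vacuum and a
loan of energy much larger than $M$. Its stability against nonspherical
perturbations is not established.
\end{abstract}

\maketitle

\section{Introduction}

An isolated black hole gives up its energy slowly. Its thermal
wavelength is comparable to its size, so only a few partial waves
escape, and a hole of mass $M_0$ lives for a time of order
$M_0^3$.\footnote{We set $G=c=\hbar=1$. A black hole is counted as gone
when its mass has reached the Planck scale.}

How much can this time be shortened? Unruh and Wald \cite{UW} proposed
to scoop up the thermal atmosphere with boxes, and suggested that a
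power of order $c^5/G$ could be reached. Lawrence and Martinec \cite{LM}
found that a string crossing the horizon carries a Hawking flux of its
own. Frolov and Fursaev \cite{FF} showed that many strings amplify the
emission, by about $10^{31}$ in the case of electroweak strings. With
the best choice of tension their results give a lifetime of order
$M_0^2$. Brown \cite{Brown} argued from the null energy condition,
melting and backreaction that neither boxes nor strings can do better
(see also \cite{BP}). The time scale $M_0^2$ appears again for magnetic
black holes, where field lines act as strings \cite{Mald}. We know of no
faster scheme in four dimensions with a fixed number of particle
species.

In this paper we replace the strings by a {\em vacuum bubble}. We
construct a spherically symmetric process that starts from a
Schwarzschild black hole and ends with radiation in the original vacuum.
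It takes a time
\be\label{main}
t\simeq \frac{14400\,\pi}{\gamma\,\epsilon^{5/6}}\,M_0^{4/3}\, ,
\qquad 0.77\le\gamma\le1\, .
\ee
Here $\gamma$ is a greybody factor and $\epsilon$ is a small number
independent of $M_0$. For $M_0\to\infty$ the relative corrections are
$O(\epsilon)$. The mean net power is thus of order $M_0^{-1/3}$ instead
of $M_0^{-1}$. We also derive a lower bound with the same exponent.

As in \cite{Brown}, the equipment is specified by its stress tensor and
is restricted by energy conditions. Our assumptions are the following.
\begin{enumerate}
\item[(a)] The vacuum energy inside the bubble can be lowered
continuously below zero. The ambient vacuum is therefore metastable, and
we take it to be long-lived.
\item[(b)] The wall is a thin controlled shell, which can take any
stresses allowed by the conservation laws and the dominant energy
condition. It absorbs and emits a classical massless radiation, the
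{\em fuel}. It is cold and transparent to photons.
\item[(c)] Hawking radiation is treated semiclassically. For
definiteness we count only photons.
\end{enumerate}
All the classical matter obeys the null energy condition, which vacuum
energy of either sign saturates. It is assumption (a) that takes us
beyond the ropes and boxes analysed in \cite{Brown}.

Several ingredients are known. Large black holes in anti-de Sitter (AdS)
space are hot \cite{HP}, and Page \cite{Page} showed that with an
absorbing boundary they evaporate in a time bounded independently of
their mass. Saraswat and Afshordi \cite{SA} studied an absorbing screen
at a finite radius, together with the energy conditions on a shell that
models it. Bubbles containing black holes occur in vacuum decay
\cite{BGM}. Our static configuration is the AdS bubble of Danielsson,
Dibitetto and Giri \cite{DDG} with a black hole inside. The idea of
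varying the cosmological constant around a black hole goes back to
Teitelboim \cite{Teit}. What we add is a way of bringing a given
asymptotically flat black hole into the hot state and of removing the
bubble afterwards, with the elapsed time measured at infinity.

\section{Mechanism of Energy Mining}

We begin with orders of magnitude. The calculations follow in
Secs.~III--VI.

Each of $N_s$ strings of tension $\mu$ carries a power of order
$M_0^{-2}$. Backreaction requires $N_s\mu\lesssim1$, and the thickness
or melting of the strings requires $N_s\lesssim\mu M_0^2$
\cite{FF,Brown}. Hence $N_s\lesssim M_0$, which gives the lifetime
$M_0^2$. The strings add channels but do not raise the temperature. In
fact, a static spherical black hole of radius $r_h$ has
$T\le1/(4\pi r_h)$ whenever the surrounding matter obeys the weak energy
condition \cite{Visser92}.

Now let the region $r<R$ have the vacuum energy density $-3H^2/8\pi$,
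with $Hr_h\gg1$ and $R\gg r_h$. With respect to AdS time the temperature
is of order $H^2r_h$. This time is related to the time outside by a
redshift factor of order $HR$, so a distant observer finds
\be
T\sim Hr_h/R\, .
\ee
A small bubble is therefore preferable. We shall see, however, that the
null energy condition on the wall requires
\be\label{est}
R^2\gtrsim Hr_h^3\, .
\ee
In terms of the entropy $S=\pi r_h^2$ this reads $TS\lesssim R$: the
heat stored in the bubble must fit inside it without forming a larger
black hole.

Take $R$ of the order of the limit (\ref{est}). Since $TR\gg1$, the
bubble shines like an ordinary hot body, with the luminosity
\be
P\sim R^2T^4\sim H^3r_h\, .
\ee
The heat is radiated in a time $TS/P\sim R/P$. The evolution is
quasi-static as long as $P\ll1$. For a hole of initial radius $r_0=2M_0$
we therefore raise $H$ to the value
\be\label{H1}
H_1=(\epsilon/r_0)^{1/3}\, ,\qquad \epsilon\ll1\, .
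\ee
Then the radius of the bubble and the evaporation time are both
proportional to $r_0^{4/3}$.

\section{Stresses in the Bubble Wall}

On either side of the wall write
$ds^2=g_{AB}dx^Adx^B+r^2d\Omega^2$, and define $m$ and $t_{ab}$ by
\be\label{f}
f\equiv(\nabla r)^2=1+H^2r^2-\frac{2m}{r}\, ,\qquad
T_{ab}=\frac{3H^2}{8\pi}\,g_{ab}+t_{ab}\, .
\ee
The subscripts $-$ and $+$ refer to the inside and the outside. Outside,
$H=0$ and we write $M$ for $m$.

The wall lies at $r=R$, and a dot denotes the derivative with respect to
its proper time. Let $u^a$ be its velocity, $n^a$ its outward unit
normal and $a$ its acceleration along $n^a$. The extrinsic curvature has
the eigenvalues $a,\beta/R,\beta/R$, where
\be
\beta=n^a\nabla_ar=\sqrt{f+\dot R^2}\, .
\ee
The $nn$ component of the Einstein equations is
\be
u^Au^B\nabla_A\nabla_Br=\frac{f-1}{2r}-4\pi r\,T_{ab}n^an^b\, ,
\ee
and its left side equals $\ddot R-a\beta$. With $\Pi=t_{ab}n^an^b$ we
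obtain
\be\label{X}
X\equiv Ra-\beta
=\frac{1}{\beta}\left(R\ddot R-\dot R^2-1+\frac{3m}{R}
+4\pi R^2\Pi\right) .
\ee
The vacuum energy has cancelled in the bracket.

The junction conditions \cite{Israel} give the surface energy density
$\sigma$ and the tension $\tau$:
\be\label{junction}
4\pi R\,\sigma=\beta_--\beta_+\, ,\qquad
D\equiv8\pi R\,(\sigma-\tau)=X_+-X_-\, .
\ee
The conservation laws on the wall, including its exchange of energy with
the radiation, then hold by the Gauss--Codazzi equations. The dominant
energy condition $|\tau|\le\sigma$ is equivalent to
\be\label{DEC}
0\le D\le4(\beta_--\beta_+)\, .
\ee
We shall verify (\ref{DEC}) at every stage of the process.

During most of the process the fuel supply is adjusted to keep
\be\label{Buch}
M=4R/9\, .
\ee
This value, which also appears in \cite{DDG}, is chosen for convenience.
For a static wall it gives $\beta_+=1/3$ and $X_+=1$. If
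$\beta_-\simeq HR\gg1$, then
\be\label{Dstatic}
D\simeq1-\frac{3m}{HR^2}\, .
\ee
A large black hole has $m\simeq H^2r_h^3/2$, so $D\ge0$ is the
restriction (\ref{est}).

\section{Thermal Radiation of the Bubble}

Consider a static bubble obeying (\ref{Buch}), with
\be\label{regime}
x\equiv Hr_h\gg1\, ,\qquad r_h\ll R<3m\, .
\ee
The metric is $-N^2dt^2+dr^2/f+r^2d\Omega^2$, with $N^2=f$ outside and
$N^2=f/Z^2$ inside. Continuity of $N$ gives $Z=3\beta_-\simeq3HR$. The
temperature at infinity is
\be\label{T}
T=\frac{f'(r_h)}{4\pi Z}\simeq\frac{x}{4\pi R}\, .
\ee

In the tortoise coordinate $z$, defined by $dz=dr/(N\sqrt f)$, each
photon polarization obeys
\be
\frac{d^2\psi}{dz^2}+k^2\psi=0\, ,\qquad
k^2=\omega^2-l(l+1)\frac{N^2}{r^2}\, ,\qquad l\ge1\, .
\ee
The potential is continuous at the wall. On each side
$d(f/r^2)/dr=2(3m-r)/r^4$, and $R$ is smaller than both $3m$ and $3M$.
Hence $N^2/r^2$ rises from zero at the horizon to a single maximum
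$1/b^2$ at $r=3M$ and then falls, where
\be
b^2=27M^2=16R^2/3\, .
\ee

The potential varies over a thermal wavelength near the horizon, so we
do not rely on geometric optics there. We use instead a bound of Visser
\cite{Visser99}, whose proof is short. Let
$q=1-l(l+1)/(\omega b)^2>0$, so that the minimum of $k$ is
$\omega\sqrt q$. Define $A$ and $B$ by
\be
\psi=(A+B)/\sqrt k\, ,\qquad d\psi/dz=i\sqrt k\,(A-B)\, ,
\ee
and normalize the conserved flux to $|A|^2-|B|^2=1$. The wave equation
gives
\be
\frac{d}{dz}\left(|A|^2+|B|^2\right)
=2\,{\rm Re}(A\bar B)\,\frac{d\ln k}{dz}\, .
\ee
If we put $|A|=\cosh\eta$, this implies
$|d\eta|\le\frac12|d\ln k|$. On the transmitted side $\eta=0$. On the
incident side, therefore, $\eta\le-\frac12\ln q$, and the transmission
probability satisfies
\be
\Gamma_{\omega l}=\frac{1}{\cosh^2\eta}\ge\frac{4q}{(1+q)^2}\, .
\ee

For thermal frequencies $\omega b\sim x\gg1$. Modes with
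$l-\omega b\gg1$ must tunnel through the Schwarzschild barrier at
$r=3M$, where the WKB approximation applies, and are exponentially
suppressed. For the other modes the sum over $l$ becomes an integral
over $q$. Since $\int_0^14q(1+q)^{-2}dq=4\ln2-2>0.77$, the sum
$\sum_l(2l+1)\Gamma_{\omega l}$ lies between $0.77\,\omega^2b^2$ and
$\omega^2b^2$, up to corrections that vanish for large $x$. The
luminosity is
\be\label{P}
P=\frac1\pi\sum_l(2l+1)\int_0^\infty
\frac{\omega\,\Gamma_{\omega l}\,d\omega}{e^{\omega/T}-1}
=\gamma\,\frac{\pi^3}{15}\,b^2T^4
\simeq\frac{\gamma\,x^4}{720\pi R^2}\, ,
\ee
with $0.77\le\gamma\le1$.

The parameter $m$ is the energy conjugate to the AdS time $t/Z$, so
\be\label{dm}
\frac{dm}{dt}=-ZP\simeq-3HRP\, .
\ee
As a check, the power in AdS time is $Z^2P=\gamma H^2x^4/80\pi$. For
$\gamma=1$ this is the geometric optics photon luminosity of \cite{Page}
multiplied by $16/27$, which is the fraction of the rays leaving the
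wall that escape to infinity.

\section{Inflation of the Bubble}

We now give an exact classical solution that leads from a Schwarzschild
black hole to the hot state. The Hawking emission during this stage is
estimated in Sec.~VII.

First a light shell is placed at $R=10r_0$, with $H=0$. It is loaded at
fixed radius with ingoing fuel until (\ref{Buch}) holds. The exterior is
an ingoing Vaidya metric, for which
\be\label{Piplus}
\dot v=\frac{1}{\beta_+-\dot R}\, ,\qquad 4\pi R^2\Pi_+=\dot M\dot v\, ,
\ee
where $v$ is the advanced time. During the loading $\beta_-=\sqrt{0.9}$,
while $\beta_+$ decreases to $1/3$. Equations (\ref{X}) and
(\ref{junction}) give
\be
D=(\beta_--\beta_+)\left(\frac32+\frac{1}{2\beta_-\beta_+}\right)
-\frac{R\dot\beta_+}{\beta_+}\, .
\ee
We take $R\dot\beta_+=-(\beta_--\beta_+)/4$. Then
$0<D<3.9\,(\beta_--\beta_+)$, as required. Even if the initial shell has
only a Planck mass, the loading lasts a time $O(r_0\ln r_0)$.

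Next the vacuum energy is lowered. Inside the wall we use generalized
Vaidya metrics \cite{WW},
\be
ds^2=-f\,dw^2\pm2\,dw\,dr+r^2d\Omega^2\, ,
\ee
where $f$ has the form (\ref{f}) and $H,m$ depend on $w$. The upper sign
makes $w$ an advanced time and the lower sign a retarded time. The
source is vacuum energy together with null dust,
\be\label{dust}
t_{ww}=\mp\frac{\partial_wf}{8\pi r}
=\pm\frac{r_c^3-r^3}{8\pi r^2}\,\frac{d(H^2)}{dw}\, ,\qquad
r_c^3\equiv\frac{d(2m)}{d(H^2)}\, .
\ee
We take the upper sign for $r<r_c$ and the lower sign for $r_c<r<R$, a
gluing familiar from models of evaporation \cite{Hiscock}. If $H$
increases, the dust has nonnegative density everywhere. Physically, the
vacuum is made to decay on the sphere $r=r_c$, and the released energy
travels with the decay fronts toward the horizon and toward the wall.

Let $y=1+H^2r_0^2$ increase from $1$ to $y_1=1+H_1^2r_0^2$, and choose
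\be\label{path}
2m=r_0\,y^{1+\delta}\, ,\qquad R=10\,r_0\,y^{1/4}\, ,\qquad
\delta=\frac{\ln2}{\ln y_1}\, .
\ee
For large $M_0$ we have $\delta<3/4$, and always $y^\delta\le2$. Thus
$r_c^3=(1+\delta)y^\delta r_0^3$ increases with $y$, and
$r_0<r_c<2r_0<R$.

The two interior regions match at $r=r_c$. Along this surface
\be\label{rf}
d(r_cf)=(1+3H^2r_c^2)\,dr_c\ge0\, ,
\ee
and initially $r_cf=r_c-r_0>0$. Hence $f>0$ on it. Relate the two null
coordinates there by $dw_{\rm adv}=dw_{\rm ret}+2dr_c/f$. Both sides
then induce the timelike metric
$-f\,dw_{\rm adv}dw_{\rm ret}+r_c^2d\Omega^2$. The quantities $m$ and
$\beta$ are continuous, and $\Pi$ vanishes on both sides by
(\ref{dust}). According to (\ref{junction}) there is no surface layer at
$r_c$.

It remains to check the wall. We maintain (\ref{Buch}) with ingoing
fuel, and let the wall move from rest to rest with
\be\label{slow}
0\le\dot R\le10^{-3}\, ,\qquad |R\ddot R|\le10^{-3}\, .
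\ee
Through (\ref{path}) this motion fixes $y(w)$ in the interior. Outside,
(\ref{Piplus}) gives $0\le4\pi R^2\Pi_+<1.4\times10^{-3}$, so
\be
0.99<X_+<1.01\, .
\ee
Inside, the inequality $y^{3/2}-1\le\frac32y^{1/2}(y-1)$ gives
\be
\beta_-^2\ge1+100\,y^{1/2}(y-1)-\tfrac1{10}\,y^{3/4+\delta}
\ge0.9\,y^{3/2}\, .
\ee
Since $3m/R\le0.3\,y^{3/4}$, we have $3m/(R\beta_-)<0.32$. To bound the
dust term we use $\dot w_{\rm ret}=1/(\beta_-+\dot R)$ and
$\dot y=4y\dot R/R$:
\be
0\le\frac{4\pi R^2\Pi_-}{\beta_-}
=\frac{(R^3-r_c^3)\,\dot y}{2r_0^2\,\beta_-(\beta_-+\dot R)}
\le\frac{200\,y^{3/2}\dot R}{\beta_-^2}<0.23\, .
\ee
The remaining part of $X_-$ is $(R\ddot R-\dot R^2-1)/\beta_-$, which
lies between $-1.06$ and $0$. Collecting the terms,
\be
0.44<D<2.07\, ,\qquad 4(\beta_--\beta_+)>2.46\, .
\ee
The dominant energy condition holds throughout, with a margin
independent of $M_0$.

At the end of the inflation $m=r_0y_1$. For large $M_0$ the final values
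are
\be\label{end}
r_h\simeq2^{1/3}r_0\, ,\qquad
x_1\simeq(2\epsilon)^{1/3}r_0^{2/3}\, ,\qquad
R_1\simeq10\,\epsilon^{1/6}r_0^{4/3}\, ,\qquad
\frac{H_1R_1^2}{m}\simeq100\, .
\ee
The horizon area has grown by the factor $2^{2/3}$. The temperature
(\ref{T}) has grown by a factor of order $\sqrt{x_1}\propto M_0^{1/3}$.
At the largest speed allowed by (\ref{slow}) the inflation takes an
exterior time of about $3000R_1$.

\section{Efficiency of Black Hole Mining by a Bubble}

We now hold $H=H_1$ and let the black hole evaporate. The wall contracts
so that $HR^2/m$ keeps its value (\ref{end}), and it emits fuel so that
(\ref{Buch}) is preserved. We continue until $x$ has fallen to
$x_2=\ln M_0$. With $m\simeq x^3/2H$, Eq.~(\ref{P}) gives
\be\label{RP}
R\simeq\frac{\sqrt{50}\,x^{3/2}}{H}\, ,\qquad
P\simeq\frac{\gamma H^2x}{36000\pi}\, ,
\ee
and the conditions (\ref{regime}) are satisfied. The luminosity is
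greatest at the start, where it equals
\be\label{P1}
P_1\simeq\frac{2^{1/3}\gamma\,\epsilon}{36000\pi}
\simeq1.1\times10^{-5}\,\gamma\epsilon\ \frac{c^5}{G}\, .
\ee
It does not depend on the mass.

From (\ref{dm}) and $R^2\simeq100\,m/H$ we find
\be\label{dR}
\frac{dR}{dt}\simeq-150P\, ,\qquad
\frac{dM}{dt}\simeq-\frac{200}{3}P\, .
\ee
The total mass loss exceeds $P$, so the outgoing flux of fuel is
positive. The geometry changes on the time scale $R/150P$. This is much
longer than both $R$ and $1/T$, which justifies the use of the static
flux (\ref{P}). The terms in (\ref{X}) that contain $\dot R$, $\ddot R$
and $\Pi$ are at most $O(\epsilon)$. Equation (\ref{Dstatic}) therefore
gives $D\simeq0.97+O(\epsilon)$. Since $\beta_-\gg1$, the condition
(\ref{DEC}) holds.

Equations (\ref{RP}) and (\ref{dR}) give
\be
\frac{dx}{dt}\simeq-\frac{\gamma H^3\sqrt x}{360\pi\sqrt{50}}\, .
\ee
The duration of this stage is
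\be\label{tev}
t\simeq\frac{720\pi\sqrt{50\,x_1}}{\gamma H_1^3}
\simeq\frac{14400\,\pi}{\gamma\,\epsilon^{5/6}}\,M_0^{4/3}\, ,
\ee
where $\gamma$ now denotes an average over the stage. The inflation time
$3000R_1$ is less than a fraction $2\epsilon$ of this.

Finally the bubble is removed. At $x=x_2$ we stop the emission of fuel,
bring $\dot R$ to $-10^{-3}$ with $|R\ddot R|\le10^{-3}$, and keep it
there. The wall moves from $R=9M/4$ to $R=2M$ in a proper time of order
$R$. On the way, (\ref{X}) gives $0.99<X_+<501$ and $0<X_-<0.04$, while
$\beta_-\sim x_2^{3/2}$ is large. So (\ref{DEC}) holds until the wall is
behind a horizon.

What remains is a Schwarzschild black hole in the original vacuum, with
a mass of order $x_2^{3/2}/H_1$. It evaporates unaided in a time of
order $\epsilon^{-1}M_0(\ln M_0)^{9/2}$, which is negligible compared
with (\ref{tev}). This completes the derivation of (\ref{main}). The
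spacetime is asymptotically flat and nothing is left at the end, so the
energy received exceeds the energy supplied by $M_0$.

Let us ask whether another device could have a smaller exponent. We
adapt 't~Hooft's estimate of the entropy of uncollapsed matter
\cite{tHooft}. Suppose that the black hole and the equipment stay within
a sphere of radius $\rho$, which lies in a weak-field region of the
original vacuum. The duration $t$ is measured on this sphere and
includes the light travel time, so $\rho\le t$. Suppose also that the
equipment retains no extra entropy, and that entropy crosses the sphere
as radiation with $g$ polarization states. Radiation of luminosity $L$
puts a mass $L\rho$ between the radii $\rho$ and $2\rho$. Weak gravity
therefore limits the mean outgoing luminosity, and we assume $L\le1$.
Our process meets all these conditions.

At a given luminosity the entropy flux is greatest for blackbody
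radiation, so
\be
\frac{dS}{dt}\le\frac43\left(\frac{g\pi^3\rho^2}{30}\right)^{1/4}
L^{3/4}\, .
\ee
By concavity the same inequality holds for time averages. The
generalized second law requires an entropy of at least $4\pi M_0^2$ to
leave the sphere. Hence
\be\label{lower}
t\ge(3\pi)^{2/3}\left(\frac{30}{g\pi^3}\right)^{1/6}M_0^{4/3}
\simeq4.4\,g^{-1/6}M_0^{4/3}\, .
\ee
Under these conditions the exponent in (\ref{main}) is optimal. We have
not tried to optimize the coefficient.

For a numerical example take one solar mass, $M_0=9\times10^{37}$, and
$\epsilon=10^{-2}$. Unaided evaporation takes $10^{67}$ years
\cite{Page}. The rates of \cite{FF} give about $10^{35}$ years for
electroweak strings and $10^{29}$ years for strings of the optimal
tension. Equation (\ref{main}) gives at most $2\times10^6$ years. The
mean net power is about $3\times10^{40}$ erg/s, and the lifetime is
shortened by a factor of nearly $10^{61}$. The energy density in the
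bubble is of order $-(10^{12}\,{\rm GeV})^4$, and its largest radius is
8 light years.

\section{Quantum Corrections and Control of the Wall}

We now check, by orders of magnitude, that the semiclassical treatment
is consistent.

During the inflation, once $x\gg1$, we have $HR^2/m\le200$ and
$P\lesssim P_1(R/R_1)^6$. Integrating (\ref{dm}) with
$dt\simeq3000\,dR$ shows that Hawking emission changes $m$ by a fraction
less than $4\epsilon$. The earlier period, with $x\lesssim1$, has a
luminosity of order $r_0^{-2}$ and contributes negligibly.

Outside the horizon the curvature is at most of order $H_1^2$, and
$\sigma$ is at most of order $H_1$. Both vanish in Planck units as
$M_0\to\infty$. Near the horizon the quantum stress tensor is of order
$H^4$, a fraction $H^2$ of the classical one. Its constant part
renormalizes $H$, and its part localized on the wall renormalizes the
surface stresses. Near the wall the thermal stress is of order $T^4$. It
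enters (\ref{X}) through $R^2T^4\sim P=O(\epsilon)$.

The equipment does not melt. The local temperature at the wall is $3T$.
By (\ref{T}) and (\ref{RP}), a surface degree of freedom at this
temperature has an energy density of order $T^3\sim H^2/R$. This is much
smaller than $\sigma-\tau\sim1/R$. By (\ref{rf}), the sphere $r=r_c$
lies at a proper distance of order $r_0\sqrt{\delta/y}$ from the
horizon. For $x\gtrsim1$ the local temperature there is of order
$H/\sqrt\delta$, far below the energy scale $\sqrt H$ of the vacuum.

We have not assumed that the wall would be stable if left to itself. In
(\ref{junction}) the density $\sigma$ does not contain $\ddot R$, while
$D$ contains it with the nonzero coefficient $R(1/\beta_+-1/\beta_-)$.
Adjusting the tension therefore sets the acceleration. The inequalities
(\ref{DEC}) are strict, so small radial errors can be corrected without
violating them.

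We have not analysed nonspherical perturbations. Passive fluid shells
with a flat interior are unstable to them \cite{PSP}. For $HR\gg1$ our
wall is under tension, which avoids the short-wavelength rippling of a
compressed membrane \cite{DG}. At the beginning of the process, however,
it is under compression, and would need bending rigidity or active
control.

\section{A Scalar Field Model of the Bubble}

In the solution of Sec.~V the wall absorbs a proper energy of order
$HR^2$ from the decay fronts and stores almost all of it as tension.
This is much more than the energy of the fuel, which is of order $R$. We
give a quasi-static argument that a passive wall can supply this large
tension when the vacuum energy comes from a scalar field. The result
(\ref{main}) does not rely on this section.

Let the interior be described by
\be
16\pi{\cal L}={\cal R}-2(\nabla\phi)^2+2U\, ,\qquad
U=(3-\alpha^2)W^2\, ,\qquad W=e^{\alpha\phi}\, .
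\ee
A Nambu--Goto wall of tension $W(\phi)/4\pi$ has $\sigma=\tau=W/4\pi$
and imposes the boundary condition $\phi'=-\alpha W$. Here a prime
denotes the derivative with respect to the proper radial distance
$\lambda$. This relation between the potential and the tension is that
of supersymmetric domain walls \cite{CGR}.

The static field equations are
\be
(r^2N')'=UNr^2\, ,\qquad (Nrr')'=N+UNr^2\, ,\qquad
(Nr^2\phi')'=-\alpha UNr^2\, ,
\ee
with the constraint $\theta^2+2\theta N'/N-r^{-2}=\phi'^2+U$, where
$\theta=r'/r$. Put $h=2\pi Tr_h^2/(Nr^2)$ and
$j=(Nr^2)^{-1}\int_0^\lambda N\,d\lambda$. Integration from the horizon
gives
\be
N'/N=\theta+h-j\, ,\qquad \phi'=-\alpha(\theta-j)\, ,\qquad
0\le j\le\theta\, ,
\ee
and the constraint becomes
\be\label{constraint}
(3-\alpha^2)(\theta^2-W^2)
=r^{-2}-2\theta(h-j)-\alpha^2j\,(2\theta-j)\, .
\ee

It follows that $|d\ln W/d\ln r|\le\alpha^2$. For $\alpha=1/\ln M_0$ the
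interior thus approaches the Schwarzschild--AdS metric with $H=W$, and
$h$ and $j$ are $O(1/R)$ at the wall. Equations (\ref{constraint}) and
(\ref{junction}) then give
\be
4\pi\sigma=W+O(1/R)\, ,\qquad 4\pi\tau=W+O(1/R)\, ,\qquad
\phi'=-\alpha W+O(\alpha/R)\, .
\ee
The passive wall accounts for the leading terms. The control has to
provide only the remainders, whose total energy is of order $R$.

The value of $H$ is now set by the value of $\phi$ at the wall. When
$\phi$ changes slowly, the Raychaudhuri equation gives the growth of the
horizon area as $d\ln{\cal A}/dt=(d\phi/dt)^2/\pi T$ (compare
\cite{GKT}). At the pace (\ref{slow}) this means
$d\ln{\cal A}\lesssim dx/(\alpha x)^2$, whose integral over
$x>\alpha^{-2}$ is bounded. The range of smaller $x$ can be crossed more
slowly, in a time equal to $r_0$ times a power of $\ln M_0$. The price
of this model is a range of $\phi$ of order $(\ln M_0)^2$ in Planck
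units.

\section{Discussion}

The null energy condition, backreaction and melting do not by themselves
imply a minimal lifetime $M_0^2$. When negative vacuum energy is
available, a black hole can be heated at almost constant entropy and
destroyed in a time of order $M_0^{4/3}$. The limit is then set by the
rate at which the surrounding space can carry entropy away.

The Hawking luminosity (\ref{P1}) is a fixed fraction of the power
$c^5/G$ suggested by Unruh and Wald. For strings the corresponding
maximum is proportional to their tension \cite{FF}. The lifetime is
nevertheless longer than $M_0$, because most of the radiated energy was
first lent to the system. The loan is $4R_1/9$, or $2\times10^{13}$
solar masses in our example. It is returned in full, and by (\ref{dR})
only $1.5\%$ of it comes back as thermal photons.

The device is a thought experiment, and it is more idealized than a set
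of cosmic strings. We have given its geometry, its stress tensor and its
radiation, but no microscopic theory of the controlled wall. Such a
theory is needed to settle the question of nonspherical stability. It
also remains open whether any device with nonnegative energy density can
improve on $M_0^2$.

\end{document}
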